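\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\title{Counting Gallai colorings of graphs with a given edge density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Gallai $r$-coloring of a graph is an $r$-coloring of its edges with no rainbow triangle. Among graphs on $n$ vertices, $n$ large, the number of such colorings is maximized by the complete graph when $r=3$ and by the balanced complete bipartite graph when $r\ge4$. The work of Balogh and Li left open what happens when the edge density is fixed at a value $\alpha$ strictly between $1/2$ and $1$. We determine the exponential growth of the maximum for every such $\alpha$ and every $r\ge3$. There are exactly two regimes, separated by an explicit threshold $\alpha_r$. Below it, the best graph is a complete graph with two disjoint cliques removed. Above it, the best graph is the one of F\"uredi and Maleki with the most edges in no triangle, which is far from being complete multipartite. We also show that every nearly optimal graph is close to one of these two. The proof uses hypergraph containers, the triangle removal lemma and a sharp inequality relating large palettes, singleton palettes and non-edges.
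\end{abstract}

\maketitle

\section{Introduction}

An \emph{$r$-coloring} of a graph $G$ is a map from $E(G)$ to $[r]=\{1,\dots,r\}$. It is a \emph{Gallai coloring} if no triangle of $G$ receives three distinct colors. Write $\rho_r(G)$ for the number of Gallai $r$-colorings of $G$, and put
\[
\rho_r(n,m)=\max\{\rho_r(G): |V(G)|=n,\ e(G)=m\}.
\]
Throughout, $r\ge3$ is fixed and $\log$ denotes the logarithm to base $2$.

If $m\le n^2/4$, then a bipartite graph gives $\rho_r(n,m)=r^m$. At the other end, $\rho_r(K_n)=(\binom r2+o(1))2^{\binom n2}$, by results of Balogh and Li~\cite{BL} and of Bastos, Benevides and Han~\cite{BBH}. So the number of choices per edge falls from $r$ to $2$ as the edge density rises from $1/2$ to $1$. We determine how it falls.

For $1/2<\alpha<1$, let $t(\alpha)$ be the unique solution $t>1$ of
\begin{equation}\label{eq:t}
1-\alpha=\frac{3t^2-2t+1}{(1+t^2)^2}.
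\end{equation}

\begin{theorem}[Main theorem]\label{thm:main}
For every integer $r\ge3$ there is $\alpha_r\in(1/2,1)$ with the following property. Let $1/2<\alpha<1$ and $m=\alpha\binom n2+o(n^2)$.
\begin{enumerate}[(i)]
\item If $\alpha\le\alpha_r$, then
\[
\rho_r(n,m)=r^{(1-\alpha)n^2/2}\cdot 2^{(1-\sqrt{2-2\alpha})^2n^2/2+o(n^2)}.
\]
\item If $\alpha\ge\alpha_r$ and $t=t(\alpha)$, then
\[
\rho_r(n,m)=\left(\frac r2\right)^{tn^2/(1+t^2)^2}\cdot 2^{m+o(n^2)}.
\]
\end{enumerate}
The number $\alpha_r$ is the only density in $(1/2,1)$ at which the two growth rates agree.
\end{theorem}

Numerically, $\alpha_3\approx0.55$, $\alpha_4\approx0.60$ and $\alpha_8\approx0.72$. As $r\to\infty$ we have $1-\alpha_r\sim 8/(\log r)^2$; see Remark~\ref{rem:threshold}.

The two regimes come from two graphs on $n$ vertices, each with vertex set partitioned as $X\cup Y\cup Z$.
\begin{itemize}
\item In $A_n(\alpha)$ we have $|X|=\lfloor tn/(1+t^2)\rfloor$ and $|Y|=\lfloor n/(1+t^2)\rfloor$, where $t=t(\alpha)$. The non-edges are the pairs inside $X$, the pairs inside $Y$ and the pairs between $Y$ and $Z$.
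\item In $B_n(\alpha)$ we have $|X|=|Y|=\lfloor n\sqrt{(1-\alpha)/2}\rfloor$. The non-edges are the pairs inside $X$ and the pairs inside $Y$.
\end{itemize}
We say that $G_n$ is \emph{close} to $G_n'$ if it can be turned into a copy of $G_n'$ by adding and deleting $o(n^2)$ edges.

\begin{theorem}[Stability]\label{thm:stability}
In the setting of Theorem~\ref{thm:main}, let $G_n$ have $n$ vertices and $m$ edges, and suppose that $\rho_r(G_n)\ge2^{-o(n^2)}\rho_r(n,m)$. Then $G_n$ is close to $B_n(\alpha)$ if $\alpha<\alpha_r$, and close to $A_n(\alpha)$ if $\alpha>\alpha_r$. If $\alpha=\alpha_r$, then $G_n$ is close to one of the two, where the choice may depend on $n$.
\end{theorem}

Containers and the removal lemma reduce both theorems to a statement about assignments of palettes to edges. An edge with three or more available colors forces the other two edges of every triangle through it to have a single color. Large palettes must therefore be paid for, either by singleton palettes or by non-edges. Proposition~\ref{prop:marked} gives the exact cost. It shows that the best assignments pay in one way only: with singletons as in $B_n(\alpha)$, or with non-edges as in $A_n(\alpha)$.

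\subsection*{Motivation and related work}

The name Gallai coloring is due to Gy\'arf\'as and Simonyi~\cite{GS}. Maximizing the number of such colorings is a variant of the problem of Erd\H os and Rothschild~\cite{Erdos}, in which the forbidden triangles are monochromatic. With no condition on the number of edges, the answer is known for large $n$. Hoppen, Lefmann and Odermann~\cite{HLO} proved that the balanced complete bipartite graph is optimal for $r\ge5$. Balogh and Li~\cite{BL} proved the same for $r=4$, and showed that $K_n$ is optimal for $r=3$, confirming a conjecture of Benevides, Hoppen and Sampaio~\cite{BHS}. Balogh and Li also studied graphs with restrictions on the number of edges, leaving open the maximum at a fixed density between $1/2$ and $1$. For proper vertex colorings, maximizing with both $n$ and $m$ prescribed is the problem of Linial and Wilf; see~\cite{LPS}. For rainbow-free colorings of random graphs, see~\cite{BMM,CLZ}.

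A basic tool in the unrestricted problem is that some complete multipartite graph is always optimal~\cite{BHS}. This fails once the density is prescribed. Indeed, $A_n(\alpha)$ has $\Omega(n^3)$ triples spanning exactly one edge, while a complete multipartite graph has none. By Theorem~\ref{thm:stability}, for $\alpha>\alpha_r$ no complete multipartite graph even has the right growth rate.

The graph $A_n(\alpha)$ is due to F\"uredi and Maleki~\cite{FM}. They proved that it asymptotically maximizes the number of edges in no triangle, given $n$ and $m$, and Gruslys and Letzter~\cite{GL} obtained the exact result for large $n$. This does not settle our problem, because an edge can take all $r$ colors even when it lies in many triangles, as happens in $B_n(\alpha)$.

Our reduction to palettes follows Falgas-Ravry, O'Connell and Uzzell~\cite{FOU} and Balogh and Li~\cite{BL}. The principle of offsetting large palettes by singleton ones, after applying containers and removal, is used by Benevides and Bastos~\cite{BB} to count colorings of $K_n$ with no rainbow $K_4$. We also vary vertex weights, in the manner of Motzkin and Straus~\cite{MS} and of~\cite{FM}.

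\subsection{Proof of the lower bounds in Theorem~\ref{thm:main}}\label{sec:lower}

Both graphs have $\alpha\binom n2+O(n)$ edges. For $B_n(\alpha)$ this is immediate. For $A_n(\alpha)$ we have $|Z|=t(t-1)n/(1+t^2)+O(1)$, so by~\eqref{eq:t} the number of non-edges is
\[
\frac{t^2+1+2t(t-1)}{2(1+t^2)^2}\,n^2+O(n)=\frac{1-\alpha}2\,n^2+O(n).
\]

In $A_n(\alpha)$, no edge between $X$ and $Y$ lies in a triangle. Color these edges arbitrarily, and color all other edges from $\{1,2\}$. This gives
\[
\rho_r(A_n(\alpha))\ge (r/2)^{|X||Y|}\,2^{e(A_n(\alpha))}.
\]

In $B_n(\alpha)$, color the edges between $X$ and $Y$ arbitrarily, give color $1$ to all edges between $X\cup Y$ and $Z$, and color the edges inside $Z$ from $\{1,2\}$. A triangle that meets $X\cup Y$ has two edges of color $1$, and a triangle inside $Z$ has at most two colors. Hence
\[
\rho_r(B_n(\alpha))\ge r^{|X||Y|}\,2^{\binom{|Z|}2}.
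\]

To obtain exactly $m$ edges, start from either graph at a slightly larger density $\alpha'$ and delete edges. Each deletion divides $\rho_r$ by at most $r$. Letting $\alpha'$ decrease to $\alpha$ shows that both expressions in Theorem~\ref{thm:main} are lower bounds for every $\alpha\in(1/2,1)$.

\section{Preliminary results and notation}

\subsection{The two growth functions}

Put $\tau=\log(r/2)>0$. We use the variable $\nu=(1-\alpha)/2$, the number of non-edges divided by $n^2$. For $t\ge1$ let
\[
\mu(t)=\frac{3t^2-2t+1}{2(1+t^2)^2},\qquad \pi(t)=\frac{t}{(1+t^2)^2}.
\]
Direct computation gives
\begin{equation}\label{eq:mu}
\pi'(t)=\frac{1-3t^2}{(1+t^2)^3},\qquad \mu'(t)=(t-1)\pi'(t),\qquad \mu(t)-(t-1)\pi(t)=\frac1{2(1+t^2)}.
\end{equation}
In particular, $\mu$ decreases strictly from $1/4$ to $0$, which justifies the definition of $t(\alpha)$. Define two functions on $[0,1/4]$ by
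\[
f_A(\mu(t))=\tau\pi(t),\quad f_A(0)=0,\qquad\text{and}\qquad f_B(\nu)=(\tau+4)\nu-2\sqrt\nu.
\]
Both are continuous, vanish at $0$ and equal $\tau/4$ at $1/4$. Both are strictly convex, since
\begin{equation}\label{eq:derivatives}
f_A'(\mu(t))=\frac{\tau}{t-1},\qquad f_B'(\nu)=\tau+4-\frac1{\sqrt\nu}.
\end{equation}
The logarithms of the expressions in parts (i) and (ii) of Theorem~\ref{thm:main} are, respectively, $m+f_B(\nu)n^2+o(n^2)$ and $m+f_A(\nu)n^2+o(n^2)$.

\begin{lemma}[A single crossing]\label{lem:crossing}
There is $\nu_r\in(0,1/4)$ such that $f_A>f_B$ on $(0,\nu_r)$ and $f_A<f_B$ on $(\nu_r,1/4)$. Moreover,
\[
f_A'(\nu_r)<2<f_B'(\nu_r).
\]
\end{lemma}

\begin{proof}
For small $\nu>0$ we have $f_B(\nu)<0<f_A(\nu)$. The functions agree at $1/4$, where $f_A'$ tends to infinity and $f_B'$ stays bounded, so $f_A<f_B$ just to the left of $1/4$. It now suffices to show that $f_A'<2<f_B'$ at every point $\nu=\mu(t)\in(0,1/4)$ where they agree, since there can then be only one such point.

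At such a point $f_B(\nu)>0$. Thus $1/\sqrt\nu<(\tau+4)/2$, and $f_B'(\nu)>(\tau+4)/2>2$. The equation $f_A(\nu)=f_B(\nu)$ can be written as
\begin{equation}\label{eq:crossing}
\tau\,\frac{(t-1)(3t-1)}{2(1+t^2)^2}=2\sqrt\nu\,(1-2\sqrt\nu).
\end{equation}
Here $2\sqrt\nu=\sqrt{6t^2-4t+2}/(1+t^2)$, and $2t<\sqrt{6t^2-4t+2}<3t-1$ for $t>1$. So the right side of~\eqref{eq:crossing} is less than $(3t-1)(t-1)^2/(1+t^2)^2$. It follows that $\tau<2(t-1)$, that is, $f_A'(\nu)<2$.
\end{proof}

Set $\alpha_r=1-2\nu_r$. Let $f=\max\{f_A,f_B\}$ on $[0,1/4]$, and extend it by $f(\nu)=\tau/4$ for $\nu>1/4$. This function is continuous, positive for $\nu>0$ and convex on $[0,1/4]$. Theorem~\ref{thm:main} is equivalent to
\begin{equation}\label{eq:goal}
\log\rho_r(n,m)=m+f\!\left(\tfrac{1-\alpha}2\right)n^2+o(n^2).
\end{equation}

\begin{remark}\label{rem:threshold}
As $r\to\infty$, the inequality $\tau<2(t-1)$ forces $t\to\infty$ at the crossing. Then $\nu_r\to0$, and the left side of~\eqref{eq:crossing} is asymptotic to $\tau\nu_r$. Hence $\tau\sqrt{\nu_r}\to2$, and $1-\alpha_r\sim8/(\log r)^2$.
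\end{remark}

\subsection{Containers and removal}

A \emph{template} is a map $T:E(K_n)\to2^{[r]}$, and $T(e)$ is the \emph{palette} of $e$. A \emph{rainbow triangle of $T$} is a triangle together with a choice of three distinct colors, one from the palette of each edge. A coloring $\varphi$ of a subgraph $G$ of $K_n$ is \emph{contained} in $T$ if $\varphi(e)\in T(e)$ for all $e\in E(G)$.

We need the following weak form of the container theorem for Gallai colorings of Balogh and Li~\cite{BL}. It comes from applying the hypergraph container theorem~\cite{BMS,ST} to the $3$-uniform hypergraph of rainbow triangles on $E(K_n)\times[r]$.

\begin{theorem}[Containers]\label{thm:containers}
For every $\xi>0$ and all sufficiently large $n$, there is a family of at most $2^{\xi n^2}$ templates, each with at most $\xi n^3$ rainbow triangles, such that every Gallai $r$-coloring of every subgraph of $K_n$ is contained in one of them.
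\end{theorem}

\begin{theorem}[Triangle removal lemma~\cite{RS}]\label{thm:removal}
For every $\eta>0$ there is $\delta>0$ such that every graph with $N$ vertices and at most $\delta N^3$ triangles can be made triangle-free by deleting at most $\eta N^2$ edges.
\end{theorem}

\subsection{From templates to marked graphs}

\begin{definition}
A \emph{marked graph} is a graph whose edges are labeled \emph{single}, \emph{double} or \emph{heavy}, in such a way that in every triangle with a heavy edge the other two edges are single. If a marked graph $\Gamma$ has $n$ vertices, $h(\Gamma)$ heavy edges and $s(\Gamma)$ single edges, put
\[
\sigma(\Gamma)=\frac{\tau h(\Gamma)-s(\Gamma)}{n^2},\qquad \nu(\Gamma)=\frac12-\frac{e(\Gamma)}{n^2}.
\]
\end{definition}

\begin{lemma}\label{lem:reduction}
Let $\eta>0$ and let $n$ be sufficiently large. From every graph $G$ on $n$ vertices one can delete at most $\eta n^2$ edges, and label the others, to obtain a marked graph $\Gamma$ with
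\[
\log\rho_r(G)\le e(G)+(\sigma(\Gamma)+\eta)n^2.
\]
\end{lemma}

\begin{proof}
Put $\eta'=\eta/(1+\log r)$. Let $\delta$ be given by Theorem~\ref{thm:removal} for $\eta'/(9r^3)$, and apply Theorem~\ref{thm:containers} with $\xi=\min\{\delta,\eta'\}$. Some template $T$ in the family contains at least $2^{-\xi n^2}\rho_r(G)$ colorings of $G$. In particular, $T(e)\ne\emptyset$ for all $e\in E(G)$, and
\begin{equation}\label{eq:template}
\log\rho_r(G)\le\xi n^2+\sum_{e\in E(G)}\log|T(e)|.
\end{equation}

For each ordered triple $(i,j,k)$ of distinct colors, form a tripartite graph on three copies of $V(G)$. For each edge $uv$ of $G$, taken in both orders, join $u_1$ to $v_2$ if $i\in T(uv)$, join $u_2$ to $v_3$ if $j\in T(uv)$, and join $u_3$ to $v_1$ if $k\in T(uv)$. Distinct triangles of this graph give distinct rainbow triangles of $T$. So it can be made triangle-free by deleting at most $\eta'n^2/r^3$ edges. Delete the corresponding edges from $G$, for all triples $(i,j,k)$. We lose at most $\eta'n^2$ edges, and no remaining triangle supports a rainbow triangle of $T$.

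Call a remaining edge single, double or heavy according as its palette has one, two or at least three colors. A triangle with palettes of sizes at least $1$, $2$ and $3$ can be colored greedily with distinct colors, so the result $\Gamma$ is a marked graph. A single, double or heavy edge contributes at most $0$, $1$ or $1+\tau$, respectively, to the sum in~\eqref{eq:template}. A deleted edge contributes at most $\log r$. The sum is therefore at most $e(G)+\sigma(\Gamma)n^2+\eta'n^2\log r$.
\end{proof}

\section{A structural result for marked graphs}

This section proves the following statement. The proof works for every real $\tau>0$.

\begin{proposition}\label{prop:marked}
\leavevmode
\begin{enumerate}[(i)]
\item Every marked graph $\Gamma$ satisfies $\sigma(\Gamma)\le f(\nu(\Gamma))$.
\item Let $(\Gamma_j)$ be a sequence of marked graphs whose orders $n=n_j$ tend to infinity, with $\nu(\Gamma_j)\to\nu\in(0,1/4)$ and $\sigma(\Gamma_j)\to f(\nu)$. Along some subsequence, either $\nu\le\nu_r$ and the underlying graph of $\Gamma_j$ is close to $A_n(1-2\nu)$, or $\nu\ge\nu_r$ and it is close to $B_n(1-2\nu)$.
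\end{enumerate}
\end{proposition}

For a vertex $v$ of a marked graph of order $n$, let $H(v)$ be the set of vertices joined to $v$ by a heavy edge. Let $h_v=|H(v)|/n$, let $s_vn$ be the number of single edges at $v$, and let $\bar d_vn$ be the number of non-neighbors of $v$, including $v$ itself. Writing $\E$ for the average over all vertices, we have
\begin{equation}\label{eq:averages}
\E[\tau h_v-s_v]=2\sigma(\Gamma),\qquad \E[\bar d_v]=2\nu(\Gamma).
\end{equation}
No triangle has two heavy edges, so each $H(v)$ is an independent set. If $uv$ is heavy, then $H(v)$ consists of non-neighbors of $u$; in particular, $H(u)\cap H(v)=\emptyset$. If moreover $u$ and $v$ have $c_{uv}n$ common neighbors, then
\begin{equation}\label{eq:edge}
\bar d_u\ge h_v,\qquad \bar d_v\ge h_u,\qquad \min\{s_u,s_v\}\ge c_{uv}\ge1-\bar d_u-\bar d_v.
\end{equation}

\subsection{Optimal sequences are almost regular}

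Let $\Phi(\Gamma)=\sigma(\Gamma)-f(\nu(\Gamma))$, and let $\Phi^*$ be the supremum of $\Phi$ over all marked graphs. Heavy edges form a triangle-free graph, so $\sigma\le\tau/4$ by Mantel's theorem, and $\Phi^*$ is finite. One heavy edge on two vertices shows that $\Phi^*\ge0$. Part (i) of the proposition says that $\Phi^*=0$.

Replacing each vertex of a marked graph by an independent set of twins gives another marked graph. If all these sets have the same size, then $\sigma$ and $\nu$ do not change. More generally, for a probability vector $w$ on $V(\Gamma)$, define $\sigma(\Gamma,w)$ and $\nu(\Gamma,w)$ by giving each edge $uv$ the weight $w_uw_v$ in place of $1/n^2$. For rational $w$ these are the parameters of a blow-up of $\Gamma$. By continuity,
\begin{equation}\label{eq:weights}
\sigma(\Gamma,w)-f(\nu(\Gamma,w))\le\Phi^*\qquad\text{for every }w.
\end{equation}

Call a sequence $(\Gamma_j)$ \emph{optimal} if its orders tend to infinity, $\Phi(\Gamma_j)\to\Phi^*$, and $\nu(\Gamma_j)$ tends to some $\nu\in(0,1/4)$.

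If $\Phi^*>0$, then an optimal sequence exists. Indeed, take $\Phi(\Gamma_j)\to\Phi^*$, blow up to make the orders large, and pass to a subsequence on which $\nu(\Gamma_j)$ converges. The limit is less than $1/4$, because $\sigma\le\tau/4$. It is not $0$, because the independence of $H(v)$ gives $h_v^2\le2\nu(\Gamma_j)$ for every $v$, and this would force $\limsup\sigma(\Gamma_j)\le0$.

It therefore suffices to show that, for any optimal sequence, $\Phi^*=0$ and the conclusion of Proposition~\ref{prop:marked}(ii) holds. This proves (i). Once (i) is known, every sequence as in (ii) is optimal. From now on we fix an optimal sequence, and all asymptotic notation refers to $j\to\infty$.

\begin{lemma}[Equal costs]\label{lem:regular}
After passing to a subsequence and deleting $o(n)$ vertices from each $\Gamma_j$, there is a number $\lambda$ in the interval $[f'_-(\nu),f'_+(\nu)]$ between the one-sided derivatives of $f$ at $\nu$ such that, uniformly over all vertices $v$,
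\begin{equation}\label{eq:cost}
s_v+\lambda\bar d_v-\tau h_v=\kappa+o(1),\qquad\text{where}\quad \kappa=2\bigl(\lambda\nu-f(\nu)-\Phi^*\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $a_v=\tau h_v-s_v$. Pass to a subsequence on which the variances and the covariance of $a_v$ and $\bar d_v$ converge. Then $q(\lambda)=\lim\Var(a_v-\lambda\bar d_v)$ is a polynomial of degree at most two in $\lambda$. Choose $\lambda$ to minimize $q$ on $[f'_-(\nu),f'_+(\nu)]$, and let
\[
g_v=a_v-\lambda\bar d_v-\E[a_v-\lambda\bar d_v],\qquad \gamma=\lim\E[g_v\bar d_v]=-q'(\lambda)/2.
\]
If $\gamma>0$, then minimality gives $\lambda=f'_+(\nu)$. If $\gamma<0$, then $\lambda=f'_-(\nu)$. In all cases,
\begin{equation}\label{eq:directional}
f(\nu+\theta\gamma)=f(\nu)+\lambda\theta\gamma+o(\theta)\qquad\text{as }\theta\to0^+.
\end{equation}

The numbers $g_v$ are uniformly bounded, so $w_v=(1+\theta g_v)/n$ is a probability vector for small $\theta>0$. Uniformly in $j$,
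\[
\sigma(\Gamma_j,w)=\sigma(\Gamma_j)+\theta\,\E[g_va_v]+O(\theta^2),\qquad
\nu(\Gamma_j,w)=\nu(\Gamma_j)+\theta\,\E[g_v\bar d_v]+O(\theta^2).
\]
Also $\E[g_va_v]-\lambda\E[g_v\bar d_v]=\E[g_v^2]\to q(\lambda)$. Substitute these expressions in~\eqref{eq:weights} and let $j\to\infty$. Using~\eqref{eq:directional} and the fact that $f$ is Lipschitz near $\nu$, we get
\[
\Phi^*+\theta q(\lambda)+o(\theta)\le\Phi^*\qquad\text{as }\theta\to0^+.
\]
Hence $q(\lambda)=0$. By Chebyshev's inequality, $g_v=o(1)$ for all but $o(n)$ vertices. Delete the exceptional vertices. This changes $\sigma$, $\nu$ and all normalized degrees by $o(1)$, and~\eqref{eq:cost} follows from~\eqref{eq:averages}.
\end{proof}

Deleting $o(n)$ vertices does not affect the conclusion we want, so we assume~\eqref{eq:cost}. By convexity, $\lambda\ge f(\nu)/\nu>0$ and $\lambda<f_B'(1/4)=\tau+2$. We may thus define
\begin{equation}\label{eq:constants}
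t=1+\frac\tau\lambda,\qquad y=\frac1{1+t^2},\qquad x=ty,\qquad b=\frac2{\tau+4-\lambda}.
\end{equation}
Note that $t>1$, that $0<b<1$, and that $f_A'(\mu(t))=\lambda$.

\begin{lemma}\label{lem:kappa}
The following statements hold.
\begin{enumerate}[(i)]
\item $\kappa\le\lambda y$. If equality holds, then $\Phi^*=0$, $\nu=\mu(t)\le\nu_r$ and $\lambda<2$.
\item $\kappa\le b$. If equality holds, then $\Phi^*=0$, $2\sqrt\nu=b$ and $\nu\ge\nu_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The strictly concave function $\nu'\mapsto\lambda\nu'-f_A(\nu')$ has its maximum at $\mu(t)$. So, by~\eqref{eq:mu},
\[
\kappa\le2\bigl(\lambda\nu-f_A(\nu)\bigr)\le2\lambda\bigl(\mu(t)-(t-1)\pi(t)\bigr)=\lambda y.
\]
Equality requires $\Phi^*=0$, $f(\nu)=f_A(\nu)$ and $\nu=\mu(t)$. Lemma~\ref{lem:crossing} then gives $\nu\le\nu_r$ and $\lambda=f_A'(\nu)<2$. Similarly,
\[
\kappa\le2\bigl(\lambda\nu-f_B(\nu)\bigr)=b-\frac{(b-2\sqrt\nu)^2}{b}\le b,
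\]
and equality requires $\Phi^*=0$, $f(\nu)=f_B(\nu)$ and $2\sqrt\nu=b$.
\end{proof}

\subsection{Degrees at the ends of a heavy edge}

A \emph{profile} is a limit point $(h_1,h_2,d_1,d_2,c)$ of a sequence of vectors $(h_u,h_v,\bar d_u,\bar d_v,c_{uv})$, where $uv$ is a heavy edge of $\Gamma_j$ and $j\to\infty$. Exchanging the indices $1$ and $2$ gives another profile. By compactness, a non-strict inequality between continuous functions that holds for all profiles also holds for all heavy edges of $\Gamma_j$, up to a uniform error $o(1)$.

By~\eqref{eq:edge} and~\eqref{eq:cost}, every profile has non-negative entries and satisfies
\begin{gather}
d_1\ge h_2,\qquad d_2\ge h_1,\qquad c\ge1-d_1-d_2,\label{eq:P1}\\
c+\lambda d_i-\tau h_i\le\kappa\qquad(i=1,2).\label{eq:P2}
\end{gather}

\begin{lemma}[Profiles]\label{lem:profiles}
Every profile has the following properties.
\begin{enumerate}[(i)]
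\item $h_1\ge\min\{y,b/2\}>0$ and $h_1\ge\kappa/\lambda$. If $h_1=\kappa/\lambda$, then $\kappa=\lambda y$ and
\[
h_1=y,\qquad h_2=d_1=x,\qquad d_2=1-x.
\]
\item $h_1+h_2\ge\kappa$, with equality only if $\kappa=b$.
\item If $\lambda\le1$, then $d_1\ge x$.
\item If $\lambda\ge1$ and $C_i=c+(\tau+2)d_i-\tau h_i$, then
\[
\frac{C_1}{h_1}+\frac{C_2}{h_2}\ge\frac1{h_1}+\frac1{h_2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K=\tau+1$ and $L=\lambda-1$, so that $K-L=2(1-b)/b>0$. Inequality~\eqref{eq:P2} says that
\begin{equation}\label{eq:P3}
d_i\le\frac{\kappa-c}\lambda+(t-1)h_i.
\end{equation}
Use~\eqref{eq:P1}, then~\eqref{eq:P3} for $i=2$ together with $h_2\le d_1$, and finally~\eqref{eq:P3} for $i=1$. This gives
\begin{equation}\label{eq:chain}
1-c\le d_1+d_2\le\frac{\kappa-c}\lambda+td_1\le(1+t)\frac{\kappa-c}\lambda+t(t-1)h_1.
\end{equation}

\smallskip
\noindent(i) Suppose first that $\lambda\le1+t$. By~\eqref{eq:chain} and Lemma~\ref{lem:kappa}(i),
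\[
t(t-1)h_1\ge1-(1+t)\frac\kappa\lambda+c\left(\frac{1+t}\lambda-1\right)\ge1-(1+t)y=t(t-1)y.
\]
Thus $h_1\ge y\ge\kappa/\lambda$. If $h_1=\kappa/\lambda$, then $h_1=y$ and $\kappa=\lambda y$, so $\lambda<2<1+t$ by Lemma~\ref{lem:kappa}(i). It follows that $c=0$ and that equality holds throughout~\eqref{eq:chain}. Consequently $d_1=y+(t-1)y=x$, $h_2=d_1$ and $d_2=1-d_1$.

Now suppose that $\lambda>1+t$. Then $\lambda>2$ and $\lambda^2-2\lambda>\tau$, that is, $L^2>K$. Substituting $c\ge1-d_1-d_2$ in~\eqref{eq:P2}, and using $h_2\le d_1$ when $i=2$, we get
\[
1-\kappa\le\tau h_1+d_2-Ld_1,\qquad 1-\kappa\le Kd_1-Ld_2.
\]
Multiply the first inequality by $K$ and the second by $L$, and add them. Since $K-L^2<0$ and $d_2\ge h_1$,
\[
(K+L)(1-\kappa)\le K\tau h_1+(K-L^2)d_2\le(K^2-L^2)h_1.
\]
By Lemma~\ref{lem:kappa}(ii), we conclude that
\[
h_1\ge\frac{b(1-\kappa)}{2(1-b)}\ge\frac b2>\frac b\lambda\ge\frac\kappa\lambda.
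\]

\smallskip
\noindent(ii) If $\lambda<2$, then the first case of (i) applies, and $h_1+h_2\ge2y>\lambda y\ge\kappa$. If $\lambda\ge2$, then adding the two inequalities~\eqref{eq:P2} and using~\eqref{eq:P1} gives
\[
2\kappa+\tau(h_1+h_2)\ge2c+\lambda(d_1+d_2)\ge2+(\lambda-2)(h_1+h_2).
\]
Hence $h_1+h_2\ge b(1-\kappa)/(1-b)\ge b\ge\kappa$, and equality throughout requires $\kappa=b$.

\smallskip
\noindent(iii) For $\lambda\le1$, the first two inequalities of~\eqref{eq:chain} give $td_1\ge1-\kappa/\lambda\ge1-y=tx$.

\smallskip
\noindent(iv) By~\eqref{eq:P3} and (i), we have $h_2\le d_1\le\kappa/\lambda+(t-1)h_1\le th_1$. Since $\lambda\ge1$, we have $t\le K$. Thus $h_2\le Kh_1$, and by symmetry $h_1\le Kh_2$. Put $p_1=d_1-h_2\ge0$ and $p_2=d_2-h_1\ge0$. From $c\ge1-h_1-h_2-p_1-p_2$ we obtain
\[
C_1\ge1+K(h_2-h_1)+Kp_1-p_2,\qquad C_2\ge1+K(h_1-h_2)+Kp_2-p_1.
\]
Therefore
\[
h_2(C_1-1)+h_1(C_2-1)\ge K(h_2-h_1)^2+p_1(Kh_2-h_1)+p_2(Kh_1-h_2)\ge0.
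\]
Dividing by $h_1h_2$ finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:marked}}

Let $U$ be the set of vertices of $\Gamma_j$ that lie in a heavy edge. It is non-empty for large $j$, because $\sigma(\Gamma_j)\to f(\nu)+\Phi^*>0$. After passing to a subsequence, either $U=V(\Gamma_j)$ for all $j$, or $U\ne V(\Gamma_j)$ for all $j$.

\medskip
\noindent\textbf{Case 1: $U=V(\Gamma_j)$.} We show that this is impossible.

Suppose that $\lambda\le1$. By Lemma~\ref{lem:profiles}(iii), every vertex has $\bar d_v\ge x-o(1)$, so $2\nu\ge x$. On the other hand, $f'>2$ on $(\nu_r,1/4)$ by Lemma~\ref{lem:crossing}, so $\nu\le\nu_r$. Then
\[
f_A'(\nu)=f'_-(\nu)\le\lambda=f_A'(\mu(t)),
\]
which gives $\nu\le\mu(t)$. This is a contradiction, since
\[
x-2\mu(t)=\frac{(t-1)^3}{(1+t^2)^2}>0.
\]

Suppose now that $\lambda>1$, and put $C(v)=s_v+(\tau+2)\bar d_v-\tau h_v$. By Lemma~\ref{lem:profiles}(i), the numbers $h_v$ are bounded away from zero. By Lemma~\ref{lem:profiles}(iv) and~\eqref{eq:edge},
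\[
\sum_vC(v)=\sum_{uv\text{ heavy}}\left(\frac{C(u)}{|H(u)|}+\frac{C(v)}{|H(v)|}\right)
\ge(1-o(1))\sum_{uv\text{ heavy}}\left(\frac1{|H(u)|}+\frac1{|H(v)|}\right).
\]
The last sum equals $n$. By~\eqref{eq:averages}, it follows that
\[
f(\nu)+\Phi^*\le(\tau+2)\nu-\frac12=f_B(\nu)-\frac{(1-2\sqrt\nu)^2}2<f(\nu).
\]
This contradicts $\Phi^*\ge0$.

\medskip
\noindent\textbf{Case 2: some vertex $z$ is not in $U$.} As $h_z=0$, equation~\eqref{eq:cost} gives
\begin{equation}\label{eq:z}
s_z+\lambda\bar d_z=\kappa+o(1).
\end{equation}
The definition of a marked graph implies the following.
\begin{itemize}
\item[$(*)$] If $z$ is adjacent to $u$, then each vertex of $H(u)$ is either non-adjacent to $z$ or joined to $z$ by a single edge.
\end{itemize}
Passing to a subsequence again, we may assume that the same one of the following two subcases holds for all $j$.

\smallskip
\noindent\textbf{Case 2.1: $\lambda\ge1$, and $z$ is adjacent to both ends of a heavy edge $uv$.} The sets $X=H(u)$ and $Y=H(v)$ are disjoint. So $(*)$ and~\eqref{eq:z} give
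\[
h_u+h_v\le s_z+\bar d_z\le\kappa+o(1).
\]
By Lemma~\ref{lem:profiles}(ii), we have $\kappa=b$ and $h_u+h_v\to b$. By Lemma~\ref{lem:kappa}(ii), we have $\Phi^*=0$, $\nu\ge\nu_r$ and $|X|+|Y|=(2\sqrt\nu+o(1))n$.

Both $X$ and $Y$ are independent, and $\Gamma_j$ has only $(\nu+o(1))n^2$ non-edges. By convexity, each of $X$ and $Y$ has size $(\sqrt\nu+o(1))n$, and all but $o(n^2)$ non-edges lie inside $X$ or inside $Y$. Thus the underlying graph is close to $B_n(1-2\nu)$.

\smallskip
\noindent\textbf{Case 2.2: $\lambda<1$, or no heavy edge has both ends adjacent to $z$.} We claim that some $u\in U$ satisfies
\begin{equation}\label{eq:u}
\lambda h_u\le s_z+\lambda\bar d_z.
\end{equation}
If $z$ has no neighbor in $U$, then any $u\in U$ will do, because $H(u)\subseteq U$. Otherwise, let $u\in U$ be a neighbor of $z$. If $\lambda<1$, then~\eqref{eq:u} follows from $(*)$. If $\lambda\ge1$, then no vertex of $H(u)$ is adjacent to $z$, and~\eqref{eq:u} again follows.

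By~\eqref{eq:z}, \eqref{eq:u} and Lemma~\ref{lem:profiles}(i), every profile that comes from heavy edges at these vertices $u$ has $h_1=\kappa/\lambda$. Hence $\kappa=\lambda y$, and Lemma~\ref{lem:kappa}(i) gives $\Phi^*=0$ and $\nu=\mu(t)\le\nu_r$. Moreover, uniformly over $v\in H(u)$,
\[
h_u=y+o(1),\qquad \bar d_u=x+o(1),\qquad h_v=x+o(1),\qquad \bar d_v=1-x+o(1).
\]

Let $Y=H(u)$, let $X=H(v_0)$ for some fixed $v_0\in Y$, and let $Z$ be the set of remaining vertices. Then $X$ and $Y$ are disjoint independent sets of sizes $(x+o(1))n$ and $(y+o(1))n$. For each $v\in Y$, both $H(v)$ and $X$ have size $(x+o(1))n$ and lie among the $(x+o(1))n$ non-neighbors of $u$. So these two sets differ in $o(n)$ vertices. As $v$ has degree $(x+o(1))n$, it has only $o(n)$ neighbors in $Z$.

The non-edges inside $X$, inside $Y$ and between $Y$ and $Z$ therefore number
\[
\left(\frac{x^2+y^2}2+y(1-x-y)+o(1)\right)n^2=(\mu(t)+o(1))n^2.
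\]
Since $\nu=\mu(t)$, there are only $o(n^2)$ other non-edges. Thus the underlying graph is close to $A_n(1-2\nu)$.

\smallskip
In both subcases $\Phi^*=0$ and the conclusion of part (ii) holds. This proves Proposition~\ref{prop:marked}. \qed

\section{Proof of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:stability}]
Put $\nu=(1-\alpha)/2$, and let $G_n$ be any graph with $n$ vertices and $m$ edges. Apply Lemma~\ref{lem:reduction} with $\eta$ tending to zero sufficiently slowly. We obtain marked graphs $\Gamma_n$, each differing from $G_n$ in $o(n^2)$ edges, such that $\nu(\Gamma_n)\to\nu$ and
\begin{equation}\label{eq:final}
\log\rho_r(G_n)\le m+\sigma(\Gamma_n)n^2+o(n^2).
\end{equation}
By Proposition~\ref{prop:marked}(i) and the continuity of $f$, we have $\sigma(\Gamma_n)\le f(\nu)+o(1)$. This is the upper bound in~\eqref{eq:goal}, and the lower bound was proved in Section~\ref{sec:lower}. Together with Lemma~\ref{lem:crossing}, this proves Theorem~\ref{thm:main}.

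Suppose in addition that $\rho_r(G_n)\ge2^{-o(n^2)}\rho_r(n,m)$. Then~\eqref{eq:goal} and~\eqref{eq:final} imply that $\sigma(\Gamma_n)\to f(\nu)$. By Proposition~\ref{prop:marked}(ii), every subsequence of $(G_n)$ has a further subsequence that is either close to $A_n(\alpha)$, with $\alpha\ge\alpha_r$, or close to $B_n(\alpha)$, with $\alpha\le\alpha_r$. Theorem~\ref{thm:stability} follows.
\end{proof}

\section{Concluding remarks}

At every fixed density below $1$, the colorings with two colors form an exponentially small fraction of the Gallai colorings of an optimal graph. Letting $t\to\infty$ in Theorem~\ref{thm:main}(ii) gives the size of the gap near the complete graph:
\[
\lim_{n\to\infty}\frac{\log\rho_r(n,m)-m}{n^2}\sim\left(\frac{1-\alpha}3\right)^{3/2}\log\frac r2\qquad\text{as }\alpha\to1.
\]

Proposition~\ref{prop:marked} contains the asymptotic form of the theorem of F\"uredi and Maleki~\cite{FM}. Given a graph, call an edge heavy if it lies in no triangle and double otherwise. For fixed $\nu\in(0,1/4)$ and small $\tau$ we have $f_B(\nu)<0$. The proposition then bounds the number of heavy edges by $\pi(t)n^2$, where $\nu=\mu(t)$.

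Our results determine $\rho_r(n,m)$ up to a factor $2^{o(n^2)}$, and the optimal graphs up to $o(n^2)$ edges. We do not determine the optimal graphs exactly. It would be interesting to do so, at least when $m$ is the number of edges of $A_n(\alpha)$ or $B_n(\alpha)$. One can also ask the same question for colorings with no rainbow $K_4$ and densities between $2/3$ and $1$. At density $1$ the growth rate was found in~\cite{BB}, and it already depends on whether or not $r\ge25$.

\end{document}
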